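\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\ve{\varepsilon}
\def\R{\mathbf R}
\renewcommand{\S}{\mathbb S}
\newcommand{\gjms}{\mathbf P^{2s}_n}
\newcommand{\K}{\mathcal K}
\newcommand{\ds}{\,d\sigma}

\title[The sharp Liouville theorem for perturbed GJMS equations]{The sharp Liouville theorem for perturbed GJMS equations on $\S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We study positive solutions to the equation
\[
\gjms(v)=\frac{n-2s}{2}Q_n^{2s}(\ve v+v^{-\alpha})
\]
on $\S^n$, where $\gjms$ is the GJMS operator of real order $2s>n\geq1$ with $Q_n^{2s}\neq0$. For $0<\ve<1$ and $\alpha>0$, we prove that all positive, smooth solutions are constant if and only if
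\[
(1-\ve)(\alpha+1)\leq\frac{4s}{2s-n}.
\]
When $\alpha\leq(2s+n)/(2s-n)$, this removes the smallness of $\ve$ from the theorems of Zhang and of Hyder and Ng\^o on the Hang--Yang conjecture, and answers a question of Hyder and Ng\^o. For every larger exponent it gives the exact threshold for uniqueness. Sharp Sobolev inequalities with supercritical negative exponents follow when $n<2s<n+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ be an integer and let $s>n/2$ be a real number such that $s-n/2$ is not an integer. For $\alpha>0$ and $\ve\geq 0$, this paper deals with the equation
\begin{equation}\label{eq-main}
\gjms(v)=\frac{n-2s}{2}Q_n^{2s}(\ve v+v^{-\alpha})\quad\text{in }\S^n.
\end{equation}
The operator $\gjms$ multiplies spherical harmonics of degree $l$ by
\[
\lambda_l:=\frac{\Gamma(l+n/2+s)}{\Gamma(l+n/2-s)},
\]
and the $Q$-curvature is defined by $\frac{n-2s}2Q_n^{2s}=\gjms(1)=\lambda_0$. The values of $s$ that we exclude are those for which $\lambda_0=0$, so that the nonlinearity disappears. If $s=m$ is an integer, our assumption says that $n<2m$ is odd, and $\mathbf P_n^{2m}$ is the differential operator of \cite{GJMS}. Throughout, $d\sigma$ is the uniform probability measure on $\S^n$, and
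\begin{equation}\label{eq-pq}
p:=2s-n,\qquad q:=2s+n,\qquad \beta:=\frac qp>1.
\end{equation}
The exponent $\beta$ is critical: for $\ve=0$ and $\alpha=\beta$ the equation is conformally invariant and has a non-compact family of solutions. Integration over $\S^n$ shows that \eqref{eq-main} has no positive solution if $\ve\geq1$. For $\ve<1$ it has exactly one positive constant solution, namely $(1-\ve)^{-1/(\alpha+1)}$. We ask when there are others.

The question goes back to Hang and Yang \cite{HangYang}. In their perturbative proof of the sharp Sobolev inequality for the Paneitz operator on $\S^3$, they conjectured that positive solutions to
\begin{equation}\label{eq-HY}
\mathbf P_3^4(v)+\ve v=-v^{-7}\quad\text{in }\S^3
\end{equation}
are constant when $\ve>0$ is small. Zhang \cite{Zhang} proved the conjecture. Hyder and Ng\^o \cite[Theorem 1.1]{HyderNgo} then treated \eqref{eq-main} for odd $n\geq3$, integer $s>n/2$, and $0<\alpha\leq\beta$. They showed that solutions are constant for $0<\ve<\ve_*$, and also for $\ve=0$ if $\alpha<\beta$. Their number $\ve_*$ comes from a compactness argument and is not explicit, and they asked whether the conclusion persists for $\ve\in[\ve_*,1)$. For $2s<n$ and positive exponents, Liouville theorems were obtained by Chen, Lu, and Shen \cite{CLS} and by L\^e, Ng\^o, and Nguyen \cite{LNN}, the latter with no smallness of $\ve$. In that setting the nonlinearity is monotone, which is not the case in \eqref{eq-main}.

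Our main result answers the question of Hyder and Ng\^o, and decides uniqueness for all supercritical exponents as well.

\begin{theorem}\label{thm-main}
Let $n\geq1$ and $s>n/2$ with $s-n/2\notin\mathbb N$. Let $\ve\in(0,1)$ and $\alpha>0$. Then every positive, smooth solution to \eqref{eq-main} is constant if and only if
\begin{equation}\label{eq-sharp}
(1-\ve)(\alpha+1)\leq\frac{4s}{2s-n},
\qquad\text{that is,}\qquad
\ve\geq\ve_\alpha:=\frac{\alpha-\beta}{\alpha+1}.
\end{equation}
\end{theorem}

Several comments are in order.
\begin{itemize}
\item If $\alpha\leq\beta$, then \eqref{eq-sharp} holds for all $\ve\in(0,1)$. Thus one can take $\ve_*=1$ in \cite[Theorem 1.1]{HyderNgo}. In particular, \eqref{eq-HY} has no non-constant positive solution for any $\ve>0$.
\item If $\alpha>\beta$, then $\ve_\alpha$ is the value at which the linearization at the constant solution degenerates on spherical harmonics of degree one. Global uniqueness therefore holds exactly up to this value, endpoint included. The same phenomenon is known for the second order Emden equation from the work of Bidaut-V\'eron and V\'eron \cite{VV}.
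\item The unperturbed case $\ve=0$ with $\alpha<\beta$ is covered by Theorem \ref{thm-general} below. We make no claim for $\ve=0$ with $\alpha>\beta$, or for $\ve<0$.
\end{itemize}

In the range $\alpha\leq\beta$, the precise form of the nonlinearity plays no role.

\begin{theorem}\label{thm-general}
Let $n$ and $s$ be as in Theorem \ref{thm-main}, and let $f:(0,\infty)\to(0,\infty)$ be a $C^1$ function with
\[
|tf'(t)|<\beta f(t)\quad\text{for all }t>0.
\]
Then every positive, smooth solution to $\gjms(v)=\lambda_0f(v)$ in $\S^n$ is constant.
\end{theorem}

We now describe the method. The proofs in \cite{Zhang,HyderNgo} move planes in one direction at a time. This gives a one-sided comparison between a solution and its reflection, and the increasing term $\ve v$ has to be absorbed by the decreasing term $v^{-\alpha}$. We use instead all spheres of a given radius that are orthogonal to $\S^n$, at the same time. The resulting comparisons amount to a two-sided modulus of continuity for $\log v$, which can be passed through a non-monotone nonlinearity. We show that $\lambda_0(\gjms)^{-1}$ improves this modulus by the factor $\beta$; see Proposition \ref{prop-key}. Theorem \ref{thm-general} follows at once, and no compactness theorem is needed.

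For $\alpha>\beta$ we apply the same estimate to $v-c$, where $c$ is a specific positive constant. This suffices when $\beta\geq2$. When $\beta<2$ we have to control the moduli of $\log(v-c)$ and $\log v$ together. The non-constant solutions for $\ve<\ve_\alpha$ are found by a saddle point reduction in the manner of Amann \cite{Amann}.

The method of moving spheres was developed by Li and Zhu \cite{LZ} and, for integral equations, by Li \cite{Li}. Our Lemma \ref{lem-identity} is the spherical form of the basic identity of \cite{Li}. The method was applied to equations on $\S^n$ in \cite{JLX,LNN}, and Hyder and Ng\^o asked whether it could be used for \eqref{eq-main}. It is known that moving sphere inequalities yield gradient bounds for the logarithm of a solution, see for example \cite{LiNguyen}. Two-point estimates are also a familiar tool for second order equations, see \cite{AC}.

Following \cite{HangYang,HyderNgo}, we finally turn the Liouville theorem into a sharp inequality. In the next statement $\lambda_0<0$, and the case $s=m=(n+1)/2$ is included.

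\begin{theorem}\label{thm-Sobolev}
Let $n\geq1$, $n<2s<n+2$, and $\alpha>\beta$. Then every positive $\phi\in H^s(\S^n)$ satisfies
\begin{equation}\label{eq-Sobolev}
\int_{\S^n}\phi\,\gjms(\phi)\ds\geq\lambda_0\Big[\ve_\alpha\int_{\S^n}\phi^2\ds+(1-\ve_\alpha)\Big(\int_{\S^n}\phi^{1-\alpha}\ds\Big)^{\frac2{1-\alpha}}\Big],
\end{equation}
with equality if and only if $\phi$ is constant. The inequality is false if $\ve_\alpha$ is replaced by a smaller number.
\end{theorem}

As $\alpha\searrow\beta$, inequality \eqref{eq-Sobolev} becomes the reverse Sobolev inequality of Hang \cite{Hang} and of Frank, K\"onig, and Tang \cite{FKT} in this range of $s$; see also \cite{GYZ}.

The paper is arranged as follows.

\tableofcontents

\section{Some auxiliary results}

\subsection{The integral equation on the sphere}

Define
\[
\K h(\xi):=\gamma\int_{\S^n}|\xi-\eta|^ph(\eta)\ds(\eta),
\]
where $|\cdot|$ is the Euclidean norm of $\R^{n+1}$ and $\gamma>0$ is chosen so that $\K1=1$.

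\begin{lemma}\label{lem-Green}
The operator $\K$ multiplies spherical harmonics of degree $l$ by
\[
\mu_l:=\prod_{i=0}^{l-1}\frac{i+n/2-s}{i+n/2+s}=\frac{\lambda_0}{\lambda_l}.
\]
In other words, $\K=\lambda_0(\gjms)^{-1}$.
\end{lemma}

\begin{proof}
For a spherical harmonic $Y$ of degree $l$, the claim reads
\[
\int_{\S^n}|\xi-\eta|^{2s-n}Y(\eta)\ds(\eta)=\mu_lY(\xi)\int_{\S^n}|\xi-\eta|^{2s-n}\ds(\eta).
\]
For $0<s<n/2$ this is the classical formula for the eigenvalues of the Riesz kernel on $\S^n$; see \cite{Beckner}. Both sides are holomorphic in $\{\operatorname{Re}s>0\}$, so the formula holds for all $s>0$.
\end{proof}

We record that
\begin{equation}\label{eq-mu}
\mu_0=1,\qquad\mu_1=-1/\beta,\qquad0<|\mu_l|\leq1,\qquad|\mu_l|\asymp(1+l)^{-2s}.
\end{equation}
By Lemma \ref{lem-Green}, the substitution $u=(1-\ve)^{1/(\alpha+1)}v$ turns \eqref{eq-main} into
\begin{equation}\label{eq-IE}
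u=\K f_\ve(u),\qquad f_\ve(t):=\ve t+(1-\ve)t^{-\alpha}.
\end{equation}
Every positive, continuous solution to \eqref{eq-IE} is smooth. Indeed, $\K$ maps $H^r(\S^n)$ to $H^{r+2s}(\S^n)$, so $u\in H^{2s}(\S^n)$. Since $0<u\in H^r$ implies $f_\ve(u)\in H^r$ for $r>n/2$, we can iterate.

\subsection{Inversions preserving the sphere}

Let $\rho>0$ and let $z\in\R^{n+1}$ satisfy $|z|^2=1+\rho^2$. For $\xi\in\S^n$ put
\[
\xi^z:=z+\frac{\rho^2(\xi-z)}{|\xi-z|^2},\qquad j(\xi)=j_z(\xi):=\frac\rho{|\xi-z|}.
\]
The power of $z$ with respect to $\S^n$ is $\rho^2$. Hence the line through $z$ and $\xi$ meets $\S^n$ exactly at $\xi$ and $\xi^z$. The map $\xi\mapsto\xi^z$ is an involution of $\S^n$ with Jacobian $j^{2n}$, and
\begin{equation}\label{eq-dist}
|\xi^z-\eta^z|=j(\xi)j(\eta)|\xi-\eta|.
\end{equation}
As $\rho^2-|\xi-z|^2=2(\xi\cdot z-1)$, the involution exchanges the cap
\[
\Sigma_z:=\{\xi\in\S^n:\xi\cdot z>1\}=\{j>1\}
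\]
with the cap $\{j<1\}$. For $\xi\in\Sigma_z$ we have
\begin{equation}\label{eq-chord}
|\xi-\xi^z|=2\rho\sinh\big(\log j(\xi)\big)=\frac{2(\xi\cdot z-1)}{|\xi-z|}.
\end{equation}
We also set $d_z(\xi,\eta):=|\xi^z-\eta|/j(\xi)$. Expanding the square gives
\begin{equation}\label{eq-dz}
d_z(\xi,\eta)^2=|\xi-\eta|^2+\frac4{\rho^2}(\xi\cdot z-1)(\eta\cdot z-1).
\end{equation}
In particular $d_z$ is symmetric, and $|\xi-\eta|<d_z(\xi,\eta)\leq2$ for $\xi,\eta\in\Sigma_z$.

\begin{lemma}\label{lem-identity}
If $h\in C(\S^n)$ and $w=\K h$, then
\[
w(\xi)-j(\xi)^{-p}w(\xi^z)=\gamma\int_{\Sigma_z}\big[d_z(\xi,\eta)^p-|\xi-\eta|^p\big]\big[j(\eta)^qh(\eta^z)-h(\eta)\big]\ds(\eta).
\]
\end{lemma}

\begin{proof}
We change variables $\eta\mapsto\eta^z$ in the integral over $\S^n\setminus\Sigma_z$. By \eqref{eq-dist}, the symmetry of $d_z$, and $q=p+2n$, we obtain
\begin{align*}
w(\xi)&=\gamma\int_{\Sigma_z}\big[|\xi-\eta|^ph(\eta)+d_z(\xi,\eta)^pj(\eta)^qh(\eta^z)\big]\ds(\eta),\\
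j(\xi)^{-p}w(\xi^z)&=\gamma\int_{\Sigma_z}\big[d_z(\xi,\eta)^ph(\eta)+|\xi-\eta|^pj(\eta)^qh(\eta^z)\big]\ds(\eta).
\end{align*}
The lemma follows by subtraction.
\end{proof}

\section{Moving sphere arguments and proof of Theorem \ref{thm-general}}

For $a,b,r>0$ let
\[
D_r(a,b):=2\sinh\Big(\frac1r\Big|\log\frac ab\Big|\Big),
\]
and for a positive function $w$ on $\S^n$ let
\[
[w]_r:=\sup_{\xi\neq\eta}\frac{D_r(w(\xi),w(\eta))}{|\xi-\eta|}.
\]
This number is finite if $w$ is smooth, and it vanishes only if $w$ is constant. All our uniqueness results rest on the following estimate. Note that it turns a pointwise strict inequality into a strict inequality for the supremum.

\begin{proposition}\label{prop-key}
Let $L>0$ and let $h$ be a positive, continuous function on $\S^n$ such that
\begin{equation}\label{eq-hyp}
D_q(h(\xi),h(\eta))<L|\xi-\eta|\quad\text{whenever }\xi\neq\eta.
\end{equation}
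Then $[\K h]_p<L$.
\end{proposition}

\begin{proof}
Put $w=\K h$ and $\rho=1/L$, and let $z$ range over the compact set $\{|z|^2=1+\rho^2\}$. By \eqref{eq-chord},
\begin{equation}\label{eq-Lchord}
L|\eta-\eta^z|=2\sinh\big(\log j(\eta)\big)\quad\text{for }\eta\in\Sigma_z.
\end{equation}
Hence \eqref{eq-hyp}, applied to the pair $\eta,\eta^z$, shows that
\[
H_z(\eta):=j(\eta)^qh(\eta^z)-h(\eta)>0\quad\text{for }\eta\in\Sigma_z.
\]
For $\xi,\eta\in\Sigma_z$, the bound $d_z\leq2$ and \eqref{eq-dz} give
\[
d_z^p-|\xi-\eta|^p=\frac p2\int_{|\xi-\eta|^2}^{d_z^2}t^{p/2}\,\frac{dt}t\geq\frac p{2\rho^2}|\xi-\eta|^p(\xi\cdot z-1)(\eta\cdot z-1).
\]
By Lemma \ref{lem-identity}, for $\xi\in\Sigma_z$ we therefore have
\[
w(\xi)-j(\xi)^{-p}w(\xi^z)\geq\frac{\gamma p}{2\rho^2}(\xi\cdot z-1)\int_{\S^n}|\xi-\eta|^p(\eta\cdot z-1)_+H_z(\eta)\ds(\eta).
\]
The last integral is a positive, continuous function of $(\xi,z)\in\S^n\times\{|z|^2=1+\rho^2\}$, so it has a positive lower bound. Moreover $w$ is bounded, and $2(\xi\cdot z-1)\geq(|z|-1)|\xi-\xi^z|$ by \eqref{eq-chord}. Thus there is $\delta>0$, independent of $z$ and of $\xi\in\Sigma_z$, such that
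\[
j(\xi)^{-p}\frac{w(\xi^z)}{w(\xi)}\leq1-p\delta|\xi-\xi^z|.
\]
Taking logarithms, we get
\[
\frac1p\log\frac{w(\xi^z)}{w(\xi)}\leq\log j(\xi)-\delta|\xi-\xi^z|.
\]
Since $\sinh'\geq1$ on $\R$, this and \eqref{eq-Lchord} yield
\begin{equation}\label{eq-gain}
2\sinh\Big(\frac1p\log\frac{w(\xi^z)}{w(\xi)}\Big)\leq(L-2\delta)|\xi-\xi^z|.
\end{equation}

Now take two distinct points $\xi,\xi'\in\S^n$, labeled so that $w(\xi')\geq w(\xi)$. Choose $t>0$ such that $z=\xi+t(\xi-\xi')$ satisfies $|z|^2=1+\rho^2$. Then $\xi'=\xi^z$, and $\xi\in\Sigma_z$ because $|\xi-z|<|\xi'-z|$. So \eqref{eq-gain} applies, and we conclude that $[w]_p\leq L-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Lemma \ref{lem-Green} we have $v=\K f(v)$. The assumption on $f$ gives $|\log(f(a)/f(b))|<\beta|\log(a/b)|$ for $a\neq b$. As $q=\beta p$, this means that
\[
D_q(f(a),f(b))<D_p(a,b)\quad\text{for }a\neq b.
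\]
Suppose that $L:=[v]_p>0$. Then $h=f(v)$ satisfies \eqref{eq-hyp}: this follows from the last inequality if $v(\xi)\neq v(\eta)$, and is trivial otherwise. Proposition \ref{prop-key} gives $[v]_p<L$, a contradiction. Hence $v$ is constant.
\end{proof}

\section{Estimates for supercritical nonlinearities}\label{sec-scalar}

In this section $\alpha>\beta$, so that $\ve_\alpha\in(0,1)$. We set
\[
c:=1-\frac\beta\alpha\in(0,1),\qquad Z:=\beta+\frac37\beta^2,\qquad
\theta:=\begin{cases}1&\text{if }\beta\geq2,\\ 1+(\alpha-\beta)/Z&\text{if }\beta<2,\end{cases}
\]
and for $a,b>c$ we define
\[
M_r(a,b):=\max\big\{D_r(a-c,b-c),\ \theta D_r(a,b)\big\}.
\]
Our goal is the following statement about the function $f_\ve$ in \eqref{eq-IE}.

\begin{proposition}\label{prop-scalar}
Let $\ve_\alpha\leq\ve<1$. Then $f_\ve$ maps $(c,\infty)$ into itself, and
\begin{equation}\label{eq-contract}
M_q(f_\ve(a),f_\ve(b))<M_p(a,b)\quad\text{for all }a>b>c.
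\end{equation}
\end{proposition}

The main case is $\ve=\ve_\alpha$. We write
\[
F(t):=f_{\ve_\alpha}(t)=\frac{(\alpha-\beta)t+(\beta+1)t^{-\alpha}}{\alpha+1}.
\]
This function is convex, with $F(1)=1$ and $F'(1)=-\beta$. The constant $c$ is chosen so that $F(t)-c$ agrees with a multiple of the critical power $(t-c)^{-\beta}$ to second order at $t=1$. With the notation
\[
y:=\alpha(t-1),\qquad T:=t^{-\alpha-1},\qquad E:=\frac{\beta+1}cT,
\]
we have
\begin{equation}\label{eq-yE}
\alpha(t-c)=y+\beta,\qquad F'=\ve_\alpha(1-E),\qquad\alpha(F-c)=\ve_\alpha(y-1+tE).
\end{equation}
Since $t\leq e^{t-1}$ and $c<1$, we also have
\begin{equation}\label{eq-tE}
tE\geq(\beta+1)e^{-y}\quad\text{for all }t>0.
\end{equation}

\begin{lemma}\label{lem-lower}
For all $t>0$ we have $F(t)>c$ and
\begin{equation}\label{eq-lower}
\beta(F-c)+(t-c)F'=\frac{c(\beta+1)}{\alpha+1}\,y(1-T).
\end{equation}
The right hand side is positive for $t\neq1$.
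\end{lemma}

\begin{proof}
By \eqref{eq-tE}, $y-1+tE>y-1+e^{-y}\geq0$, so $F>c$. By \eqref{eq-yE}, the left hand side of \eqref{eq-lower} equals
\[
\frac{\ve_\alpha}\alpha\big[(\beta+1)y-E(y+\beta-\beta t)\big].
\]
Now use $y+\beta-\beta t=cy$ and $\ve_\alpha/\alpha=c/(\alpha+1)$. Finally, both $y$ and $1-T$ have the sign of $t-1$.
\end{proof}

Lemma \ref{lem-lower} controls $F$ where it decreases. For $\beta\geq2$ the same bound holds where it increases.

\begin{lemma}\label{lem-upper}
If $\beta\geq2$, then $(t-c)F'<\beta(F-c)$ for all $t>c$.
\end{lemma}

\begin{proof}
Since $F'<0$ on $(0,1]$, we may assume $t>1$, that is, $y>0$. The function $y-(\alpha+1)\log(1+y/\alpha)$ has its minimum at $y=1$, where it is at least $-1/\alpha$. As $-\log c\geq\beta/\alpha>1/\alpha$, it follows that $E\geq(\beta+1)e^{-y}$. Hence
\begin{align*}
\frac\alpha{\beta\ve_\alpha}\big[\beta(F-c)-(t-c)F'\big]
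&=\frac1\beta\big[(\beta-1)y-2\beta+E(\beta t+\beta+y)\big]\\
&\geq\frac1\beta\big[(\beta-1)y-2\beta+(\beta+1)(2\beta+y)e^{-y}\big]\\
&=y-2+(2+y)e^{-y}+2\beta e^{-y}-\frac y\beta(1-e^{-y}).
\end{align*}
The last expression increases with $\beta$. At $\beta=2$ it equals $\frac12[y-4+3(4+y)e^{-y}]$, which is clearly positive for $y\geq4$. On $[0,4)$ the function $e^y(4-y)/(4+y)$ has logarithmic derivative $1-8/(16-y^2)$. Its maximum is therefore attained at $y=2\sqrt2$, and equals
\[
(3-2\sqrt2)e^{2\sqrt2}<0.172\cdot17<3.
\]
This gives positivity for $y<4$ as well.
\end{proof}

For $\beta$ close to $1$ and large $\alpha$, the conclusion of Lemma \ref{lem-upper} fails. The next three lemmas take its place when $\beta<2$.

\begin{lemma}\label{lem-A}
If $1<\beta<2$, then $-\theta(t-c)F'\leq\beta F$ for all $t>c$.
\end{lemma}

\begin{proof}
We may assume $F'(t)<0$. If $t\geq1$, then $F(t)\leq1$ by convexity. Also $\theta(1-c)\leq1$, because $Z\geq\beta$. So Lemma \ref{lem-lower} gives
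\[
-\theta(t-c)F'\leq\beta\theta(F-c)\leq\beta\theta(1-c)F\leq\beta F.
\]

Now let $c<t<1$ and put $x=-y\in(0,\beta)$. We have
\[
(\theta-1)(t-c)=\frac cZ(\beta-x),\qquad F'=-\beta-\frac{\alpha(\beta+1)}{\alpha+1}(T-1).
\]
Together with \eqref{eq-lower}, these give
\begin{equation}\label{eq-A1}
\frac Zc\big[\beta F+\theta(t-c)F'\big]=\beta(Z-\beta+x)-(\beta+1)S,
\end{equation}
where
\[
S:=\frac\alpha{\alpha+1}(T-1)\Big(\beta-\Big(1+\frac Z\alpha\Big)x\Big).
\]
Since $x<\alpha$, the binomial series for $T=(1-x/\alpha)^{-\alpha-1}$ converges, and
\[
\frac\alpha{\alpha+1}(T-1)=\sum_{k\geq1}b_k\frac{x^k}{k!},\qquad b_1=1,\quad b_k=\Big(1+\frac k\alpha\Big)b_{k-1}\geq1.
\]
Using $\beta<2$ and $Z>\beta$, we find
\[
S=\beta x-\sum_{k\geq2}b_{k-1}\Big[k-\beta+\frac{k(Z-\beta)}\alpha\Big]\frac{x^k}{k!}\leq\beta x-\sum_{k=2}^4(k-\beta)\frac{x^k}{k!}.
\]
Write $x=\beta r$ with $0<r<1$. Then the right hand side of \eqref{eq-A1}, divided by $\beta^3$, is at least
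\begin{equation}\label{eq-A2}
\frac37-r+\frac{(\beta+1)(2-\beta)}{2\beta}r^2+\frac{(\beta+1)(3-\beta)}6r^3+\frac{\beta(\beta+1)(4-\beta)}{24}r^4.
\end{equation}
For $1\leq\beta\leq2$, the coefficients of $r^2$, $r^3$, $r^4$ are at least $(2-\beta)/4$, $1/2$, $\beta/4$ respectively. As $r^2\geq r^4$, the expression \eqref{eq-A2} is at least $3/7-\psi(r)$, where $\psi(r):=r-r^3/2-r^4/2$. The function $\psi$ is concave on $[0,1]$, with $\psi(3/5)=0.4272$, $\psi'(3/5)=0.028$, and $\psi'(5/8)<0$. Hence
\[
\max_{[0,1]}\psi\leq0.4272+\frac{0.028}{40}=0.4279<\frac37,
\]
and \eqref{eq-A1} is positive.
\end{proof}

\begin{lemma}\label{lem-B}
If $1<\beta<2$, then $tF'\leq\beta\big(1+\frac67(\theta-1)\big)(F-c)$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $\kappa:=(7+3\beta)/6>1$ and $A:=1+(\alpha-1)/\kappa$. Since $Z=6\beta\kappa/7$, we have
\[
A\leq\beta+\frac{\alpha-\beta}\kappa=\beta\Big(1+\frac67(\theta-1)\Big),
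\]
so it is enough to prove $tF'\leq A(F-c)$. With $N:=(\beta+1)/(\alpha-\beta)$, the weighted arithmetic--geometric mean inequality gives
\begin{align*}
\frac{A(F-c)-tF'}{\ve_\alpha}&=(A-1)t+(A+\alpha)Nt^{-\alpha}-\frac{\alpha+1}\alpha A\\
&\geq\frac{\alpha+1}\alpha\Big(\big[(A-1)^\alpha(A+\alpha)\alpha N\big]^{\frac1{\alpha+1}}-A\Big).
\end{align*}
Thus we need $B:=(1-1/A)^\alpha(1+\alpha/A)\alpha N\geq1$. From
\[
1-\frac1A=\frac{\alpha-1}{\alpha+\kappa-1},\qquad1+\frac\alpha A\geq\frac{\alpha(1+\kappa)}{\alpha+\kappa-1},\qquad N\geq\frac{1+\beta}{\alpha-1}
\]
we obtain
\[
B\geq(1+\kappa)(1+\beta)\frac{\alpha^2(\alpha-1)^{\alpha-1}}{(\alpha+\kappa-1)^{\alpha+1}}.
\]
Next, $(\alpha+\kappa-1)^{\alpha+1}\leq(\alpha+1)^{\alpha+1}e^{\kappa-2}$, and
\[
\log\frac{(\alpha+1)^{\alpha+1}}{\alpha^2(\alpha-1)^{\alpha-1}}=2+\int_{-1}^1\log\Big(1+\frac r\alpha\Big)dr\leq2.
\]
Therefore $\log B\geq\log(1+\kappa)+\log(1+\beta)-\kappa$. The right hand side is a concave function of $\beta$. It is positive at $\beta=1$ because $e^{5/3}<5.3<16/3$, and at $\beta=2$ because $e^{13/6}<9<19/2$. Hence $B\geq1$.
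\end{proof}

\begin{lemma}\label{lem-C}
If $1<\beta<2$, then
\[
\frac{F(a)-c}{F(b)-c}\leq3\,\frac{a-c}{b-c}\quad\text{for all }a>b>c.
\]
\end{lemma}

\begin{proof}
For $t>c$ consider
\[
J(t):=\frac{F(t)-c}{\ve_\alpha(t-c)}=1+\frac{tE-\beta-1}{y+\beta}.
\]
In the last fraction the numerator decreases in $t$, while the denominator is positive and increases. Hence $J(a)\leq\max\{1,J(b)\}$, and it remains to show that $J\geq1/3$. By \eqref{eq-tE} and minimization in $y$,
\[
(y+\beta)(3J-1)\geq2y+3(\beta+1)e^{-y}-3-\beta\geq2\log\frac{3(\beta+1)}2-(\beta+1).
\]
The last expression is concave in $\beta$. It equals $2\log3-2>0$ at $\beta=1$, and $\log(81/4)-3>0$ at $\beta=2$ (note that $e^3<20.1$).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-scalar}]
Fix $a>b>c$. We first prove \eqref{eq-contract} for $F$. Put
\[
X:=\log\frac{F(a)-c}{F(b)-c},\qquad W:=\log\frac{a-c}{b-c}>0,\qquad V:=\log\frac ab>0.
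\]
Lemma \ref{lem-lower} says that $F'/(F-c)>-\beta/(t-c)$ for $t\in(c,\infty)\setminus\{1\}$. Integration gives
\begin{equation}\label{eq-Xlower}
X>-\beta W.
\end{equation}

\noindent\textbf{Case 1}. Suppose $\beta\geq2$. Lemma \ref{lem-upper} gives $X<\beta W$, so $|X|/q<W/p$. Since $\theta=1$ and $c>0$, the maximum defining $M_r$ is always its first entry. Thus \eqref{eq-contract} holds.

\medskip
\noindent\textbf{Case 2}. Suppose $\beta<2$ and $F(a)\leq F(b)$. Then $|X|<\beta W$ by \eqref{eq-Xlower}, so
\[
D_q(F(a)-c,F(b)-c)<D_p(a-c,b-c).
\]
Lemma \ref{lem-A} gives $0\leq\log(F(b)/F(a))\leq\beta W/\theta$. Since $\theta>1$ and $\sinh$ is strictly convex on $[0,\infty)$, we also get
\[
\theta D_q(F(a),F(b))\leq2\theta\sinh\frac W{\theta p}<2\sinh\frac Wp=D_p(a-c,b-c).
\]

\noindent\textbf{Case 3}. Suppose $\beta<2$ and $F(a)>F(b)$, so that $X>0$. As $F(t)/t$ is decreasing, we have $1<F(a)/F(b)<a/b$. Hence $\theta D_q(F(a),F(b))<\theta D_p(a,b)$. It remains to show that $2\sinh(X/q)<M_p(a,b)$.

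This is clear if $X<\beta W$, so assume $X\geq\beta W$. Lemma \ref{lem-C} then gives
\[
\frac{2n}qX=\Big(1-\frac1\beta\Big)X\leq X-W\leq\log3.
\]
Therefore $\cosh(X/q)\leq\cosh(\frac12\log3)=2/\sqrt3<7/6$. On the other hand, integrating the inequality in Lemma \ref{lem-B} gives
\[
\frac Xq-\frac Vp\leq\frac67(\theta-1)\frac Vp.
\]
By convexity of $\sinh$ on $[0,\infty)$, we conclude that
\[
\sinh\frac Xq\leq\sinh\frac Vp+\Big(\frac Xq-\frac Vp\Big)\cosh\frac Xq<\sinh\frac Vp+(\theta-1)\frac Vp\leq\theta\sinh\frac Vp.
\]
Thus $2\sinh(X/q)<\theta D_p(a,b)$, and \eqref{eq-contract} is proved for $F$.

\medskip
For general $\ve\in[\ve_\alpha,1)$, put $\tau=(1-\ve)/(1-\ve_\alpha)\in(0,1]$. Then $f_\ve(t)=\tau F(t)+(1-\tau)t$. By Lemma \ref{lem-lower}, $f_\ve(t)>c$ for $t>c$. Moreover, for $c'\in\{0,c\}$, the quotient $(f_\ve(a)-c')/(f_\ve(b)-c')$ lies between $(F(a)-c')/(F(b)-c')$ and $(a-c')/(b-c')$. Since $q>p$, we obtain
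\[
M_q(f_\ve(a),f_\ve(b))\leq\max\big\{M_q(F(a),F(b)),M_q(a,b)\big\}<M_p(a,b).\qedhere
\]
\end{proof}

\section{Proof of the main result}

Theorem \ref{thm-main} is the combination of the two propositions in this section, which we state for the normalized equation \eqref{eq-IE}.

\subsection{The Liouville type result}

\begin{proposition}
Let $\alpha>0$ and $\ve\in(0,1)$ satisfy $\ve\geq\ve_\alpha$. Then every positive, smooth solution $u$ to \eqref{eq-IE} is constant.
\end{proposition}

\begin{proof}
We have $-\alpha<tf_\ve'(t)/f_\ve(t)<1$ for all $t>0$. So Theorem \ref{thm-general} applies if $\alpha\leq\beta$.

Let $\alpha>\beta$, and let $c$, $\theta$, and $M_r$ be as in Section \ref{sec-scalar}. We first check that $u>c$. Let $\eta$ be a minimum point of $f_\ve(u)$. Since $\K$ has a non-negative kernel and $\K1=1$,
\[
u(\eta)\geq\min_{\S^n}u\geq f_\ve(u(\eta)).
\]
As $f_\ve(t)>t$ for $t<1$, this forces $u(\eta)\geq1>c$. Proposition \ref{prop-scalar} then gives $\min u\geq\min f_\ve(u)>c$.

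Suppose that $u$ is not constant. Then
\[
L:=\max\big\{[u-c]_p,\ \theta[u]_p\big\}=\sup_{\xi\neq\eta}\frac{M_p(u(\xi),u(\eta))}{|\xi-\eta|}
\]
is positive and finite. By Proposition \ref{prop-scalar}, the function $h=f_\ve(u)$ satisfies
\[
M_q(h(\xi),h(\eta))<L|\xi-\eta|\quad\text{whenever }\xi\neq\eta.
\]
We apply Proposition \ref{prop-key} to $h-c$ with the constant $L$, and to $h$ with the constant $L/\theta$. Since $\K(h-c)=u-c$ and $\K h=u$, we get $[u-c]_p<L$ and $\theta[u]_p<L$. This contradicts the definition of $L$.
\end{proof}

\subsection{Existence of non-constant solutions}

\begin{proposition}
Let $\alpha>\beta$ and $0<\ve<\ve_\alpha$. Then \eqref{eq-IE} has a positive, smooth, non-constant solution.
\end{proposition}

\begin{proof}
\textbf{Step 1. A truncated functional}. Put $\nu_l:=1/\mu_l-\ve$. By \eqref{eq-mu}, $\nu_l\neq0$ and $|\nu_l|\asymp(1+l)^{2s}$. Let $u_l$ denote the component of $u$ of degree $l$. Then
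\[
\|u\|^2:=\sum_{l\geq0}|\nu_l|\,\|u_l\|_{L^2}^2
\]
defines an equivalent Hilbert norm on $H^s(\S^n)$. We split $H^s(\S^n)=H_+\oplus H_-$, and $u=u^++u^-$, according to the sign of $\nu_l$. Since $\nu_0=1-\ve$ and $\nu_1=-\beta-\ve$, constants lie in $H_+$ and the coordinate function $Y(\xi)=\xi_1$ lies in $H_-$.

Let $t_0:=\min\{\ve,1-\ve\}$, and for $t\in\R$ put
\[
g(t):=(1-\ve)\max\{t,t_0\}^{-\alpha},\qquad G(t):=\int_1^tg(r)\,dr.
\]
The function $g$ is positive, bounded, Lipschitz, and non-increasing. Hence
\[
I(u):=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int_{\S^n}G(u)\ds
\]
is of class $C^1$ on $H^s(\S^n)$. The concavity of $G$ gives
\begin{equation}\label{eq-convex}
I(u+h+w)\geq I(u)+I'(u)(h+w)+\frac12\|h\|^2-\frac12\|w\|^2
\end{equation}
for all $u\in H^s(\S^n)$, $h\in H_+$, and $w\in H_-$.

\medskip
\noindent\textbf{Step 2. A critical point}. For $w\in H_-$, the map $h\mapsto I(h+w)$ is continuous, convex, and coercive on $H_+$. So we can define
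\[
\Psi(w):=\min_{h\in H_+}I(h+w).
\]
Because $g$ is bounded, $\Psi(w)+\frac12\|w\|^2$ is Lipschitz with respect to the $L^2$ norm. Thus $\Psi(w)\to-\infty$ as $\|w\|\to\infty$. Since $H^s$ embeds compactly in $L^2$, the functional $\Psi$ is also sequentially weakly upper semicontinuous. It therefore attains its maximum at some $w_0\in H_-$.

Choose $h_0\in H_+$ with $\Psi(w_0)=I(h_0+w_0)$, and put $U=h_0+w_0$. Then $I'(U)$ vanishes on $H_+$. By \eqref{eq-convex},
\[
\Psi(w_0)\geq\Psi(w_0+w)\geq\Psi(w_0)+I'(U)w-\frac12\|w\|^2\quad\text{for all }w\in H_-.
\]
Hence $I'(U)$ vanishes on $H_-$ too, and $U$ is a critical point of $I$.

\medskip
\noindent\textbf{Step 3. The critical point is not constant}. Since $g(1)=\nu_0$, we have $I'(1)=0$. So $\Psi(0)=I(1)$ by \eqref{eq-convex}. The function $g$ is smooth near $1$, and $Y$ is $L^2$-orthogonal to $H_+$. Hence, for $h\in H_+$ and small $t$,
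\[
I'(1+tY)h=\int_{\S^n}\big[g(1)+g'(1)tY-g(1+tY)\big]h\ds=O(t^2)\|h\|.
\]
Using \eqref{eq-convex} at $u=1+tY$, we deduce that $\Psi(tY)\geq I(1+tY)-O(t^4)$. Moreover,
\[
I(1+tY)=I(1)+\frac{t^2}2\big[(1-\ve)\alpha-\beta-\ve\big]\int_{\S^n}Y^2\ds+O(|t|^3).
\]
The bracket equals $(\alpha+1)(\ve_\alpha-\ve)>0$. Thus $\Psi(tY)>\Psi(0)$ for small $t\neq0$. It follows that $w_0\neq0$, so $U$ is not constant.

\medskip
\noindent\textbf{Step 4. Removing the truncation}. As $s>n/2$, the function $U$ is continuous. The equation $I'(U)=0$ says that $\nu_lU_l=(g(U))_l$ for all $l$, that is,
\[
U=\K\big(\ve U+g(U)\big).
\]
Since $g>0$, we get $\min U>\ve\min U$, so $U>0$. Next, $\ve t+g(t)\geq t_0$ for all $t>0$, as one sees by considering $t\geq1$ and $t\leq1$ separately. Hence $U\geq t_0$. So $U$ solves \eqref{eq-IE}, and it is therefore smooth.
\end{proof}

\section{Application to sharp Sobolev inequalities}

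In this section $n<2s<n+2$. Then $\lambda_0<0$, and $\mu_l<0$ for all $l\geq1$. Writing $\bar\phi=\int_{\S^n}\phi\ds$, we have
\[
\frac1{\lambda_0}\int_{\S^n}\phi\,\gjms(\phi)\ds=\bar\phi^2-\mathcal E(\phi),\qquad\mathcal E(\phi):=\sum_{l\geq1}\frac{\|\phi_l\|_{L^2}^2}{|\mu_l|}.
\]
We use the variational scheme of \cite{HangYang} and \cite[Section 5]{HyderNgo}. Extremizing sequences are kept away from zero by the following bound, which plays the role of the result from \cite{Hang} used in \cite{HyderNgo}.

\begin{lemma}\label{lem-sup}
Every $\phi\in H^s(\S^n)$ satisfies $\|\phi-\bar\phi\|_{L^\infty}^2\leq\mathcal E(\phi)$.
\end{lemma}

\begin{proof}
Let $N_l=O(l^{n-1})$ be the dimension of the space of spherical harmonics of degree $l$, and let $\Pi_l$ be its reproducing kernel. Then $|\Pi_l(\xi,\eta)|\leq\Pi_l(\xi,\xi)=N_l$. By \eqref{eq-mu}, the series $\sum_l\mu_l\Pi_l(\xi,\eta)$ converges uniformly, and its sum is $\gamma|\xi-\eta|^p$ by Lemma \ref{lem-Green}. Taking $\xi=\eta$ gives $\sum_{l\geq1}|\mu_l|N_l=1$. Since $|\phi_l|\leq N_l^{1/2}\|\phi_l\|_{L^2}$, the claim follows from the Cauchy--Schwarz inequality.
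\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Sobolev}]
For positive $\phi\in H^s(\S^n)$ put
\[
R(\phi):=\Big(\bar\phi^2-\mathcal E(\phi)-\ve_\alpha\int_{\S^n}\phi^2\ds\Big)\Big(\int_{\S^n}\phi^{1-\alpha}\ds\Big)^{\frac2{\alpha-1}}.
\]
As $\lambda_0<0$, inequality \eqref{eq-Sobolev} is equivalent to $R(\phi)\leq R(1)=1-\ve_\alpha$.

Take a maximizing sequence for $R$ on which $R>0$. By homogeneity we may assume that each of its members $\phi$ has $\bar\phi=1$. Then $\int_{\S^n}\phi^2\ds\geq1$, so $\mathcal E(\phi)\leq1-\ve_\alpha$. The sequence is thus bounded in $H^s(\S^n)$. By Lemma \ref{lem-sup}, it is also bounded below by $1-\sqrt{1-\ve_\alpha}>0$. A subsequence converges weakly in $H^s(\S^n)$ and uniformly to a positive function $\phi_*$. Since $\mathcal E$ is weakly lower semicontinuous, $\phi_*$ is a maximizer.

Every maximizer is a weak solution to
\[
\lambda_0^{-1}\gjms(\phi)-\ve_\alpha\phi=C\phi^{-\alpha}
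\]
for some constant $C$, which is positive because $\max R>0$. A multiple of it then solves \eqref{eq-IE} with $\ve=\ve_\alpha$. Hence it is smooth, and it is constant by Theorem \ref{thm-main}. This proves \eqref{eq-Sobolev} together with the case of equality.

Finally, suppose that \eqref{eq-Sobolev} holds with a number $\ve$ in place of $\ve_\alpha$. We divide by $\lambda_0$, insert $\phi=1+t\xi_1$, and compare the terms of order $t^2$. This gives $-\beta\leq\ve-(1-\ve)\alpha$, that is, $\ve\geq\ve_\alpha$.
\end{proof}

\begin{thebibliography}{GJMS92}

\bibitem[Ama79]{Amann}
H. Amann, Saddle points and multiple solutions of differential equations, \textit{Math. Z.} \textbf{169} (1979), 127--166.

\bibitem[AC13]{AC}
B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, \textit{Anal. PDE} \textbf{6} (2013), 1013--1024.

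\bibitem[Bec93]{Beckner}
W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \textit{Ann. of Math.} \textbf{138} (1993), 213--242.

\bibitem[BVV91]{VV}
M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, \textit{Invent. Math.} \textbf{106} (1991), 489--539.

\bibitem[CLS21]{CLS}
L. Chen, G. Lu, and Y. Shen, Sharp subcritical Sobolev inequalities and uniqueness of nonnegative solutions to high-order Lane--Emden equations on $\S^n$, arXiv:2107.04884.

\bibitem[FKT22]{FKT}
R.L. Frank, T. K\"onig, and H. Tang, Reverse conformally invariant Sobolev inequalities on the sphere, \textit{J. Funct. Anal.} \textbf{282} (2022); arXiv:2105.05141.

\bibitem[GYZ25]{GYZ}
R. Gong, Q. Yang, and S. Zhang, A simple proof of reverse Sobolev inequalities on the sphere and Sobolev trace inequalities on the unit ball, arXiv:2503.20350.

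\bibitem[GJMS92]{GJMS}
C.R. Graham, R. Jenne, L.J. Mason, and G.A.J. Sparling, Conformally invariant powers of the Laplacian, I: Existence, \textit{J. London Math. Soc.} \textbf{46} (1992), 557--565.

\bibitem[Han07]{Hang}
F. Hang, On the higher order conformal covariant operators on the sphere, \textit{Commun. Contemp. Math.} \textbf{9} (2007), 279--299.

\bibitem[HY20]{HangYang}
F. Hang and P. Yang, A perturbation approach for Paneitz energy on standard three sphere, \textit{Int. Math. Res. Not. IMRN} (2020), no. 11, 3295--3317.

\bibitem[HN23]{HyderNgo}
A. Hyder and Q.A. Ng\^o, On the Hang--Yang conjecture for GJMS equations on $\S^n$, arXiv:2307.05401.

\bibitem[JLX08]{JLX}
Q. Jin, Y.Y. Li, and H. Xu, Symmetry and asymmetry: the method of moving spheres, \textit{Adv. Differential Equations} \textbf{13} (2008), 601--640.

\bibitem[LNN23]{LNN}
Q.N.T. L\^e, Q.A. Ng\^o, and T.-T. Nguyen, A Liouville type result for fractional GJMS equations on higher dimensional spheres, arXiv:2305.07249.

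\bibitem[Li04]{Li}
Y.Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, \textit{J. Eur. Math. Soc.} \textbf{6} (2004), 153--180.

\bibitem[LN16]{LiNguyen}
Y.Y. Li and L. Nguyen, Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations, arXiv:1604.06039.

\bibitem[LZ95]{LZ}
Y.Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, \textit{Duke Math. J.} \textbf{80} (1995), 383--417.

\bibitem[Zha21]{Zhang}
S. Zhang, A Liouville type theorem of the linearly perturbed Paneitz equation on $S^3$, arXiv:2104.03060.

\end{thebibliography}

\end{document}
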